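# Functional limit theorems for the sample autocovariances of general multivariate linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the sample autocovariance process of a multivariate linear process whose coefficients are only square summable. The process is approximated, in the uniform metric, by a quadratic form in Gaussian variables plus an explicit diagonal term. The approximation holds for all coefficients under the tail condition $x^2\log^2x\,P(\|\varepsilon_0\|>x)\to0$, and this condition is optimal. We also find necessary and sufficient conditions on the innovations for a Gaussian approximation. For mixtures of short- and long-range dependent components, the results extend a theorem of Düker to all memory parameters and replace its five moments by exact conditions.

## 1 Introduction

We study the joint behavior, as processes in time, of the entries of the sample autocovariance matrices of a multivariate linear process. We ask how much of the limit theory survives when the coefficients have no prescribed form, and which assumptions on the innovations are needed.

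Hannan (1976) proved asymptotic normality for square integrable spectra and four moments. Univariate long-range dependent series were treated by Hosking (1996), and by Horváth and Kokoszka (2008), who allow heavy tails. Düker and Zoubouloglou (2025) considered Hilbert space-valued series with four moments, whose coefficients either have norms in $\ell^{4/3}$ or follow an exact power law. These results concern a single time point. Functional limit theorems for off-diagonal polynomial forms with power-like coefficients are in Bai and Taqqu (2013, 2016). The second of these papers covers the boundary between short and long memory, which for Gaussian series goes back to Breuer and Major (1983).

Throughout,
$$X_n=\sum_{j\in\mathbb Z}\Psi_j\varepsilon_{n-j},\qquad \Psi_j\in\mathbb R^{p\times q},\qquad\sum_j\|\Psi_j\|^2<\infty,\tag{1.1}$$
where the $\varepsilon_j$ are i.i.d. with mean zero and covariance $I_q$. A prime denotes transposition, and $\psi_{k,j}'$ is the $k$th row of $\Psi_j$. Without loss of generality, no component of $X$ vanishes and the vectors $\psi_{k,j}$ span $\mathbb R^q$. Put $\gamma_{kl}(r)=EX_{k,0}X_{l,r}$. An *entry* is a triple $e=(k,l,\ell)$ with $1\le k,l\le p$ and $0\le\ell\le L$, where $L$ is fixed. We study
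$$T_e(m)=\sum_{n=1}^m\big(X_{k,n}X_{l,n+\ell}-\gamma_{kl}(\ell)\big),\qquad m=\lfloor Nt\rfloor,\quad t\in[0,1].\tag{1.2}$$

The closest result is Theorem 4.1 of Düker (2020). It gives joint Brownian and Rosenblatt limits for (1.2) when the coefficients are power-like with memory parameters $d_k$. It assumes rank conditions and $E\|\varepsilon_0\|^5<\infty$, and it omits the entries with $d_k+d_l=1/2$. We improve it in three ways.

1. We remove all assumptions on the coefficients beyond (1.1). A limit need not exist in this generality, so Theorem 3.1 compares (1.2) with a Gaussian model. Its basic assumption is
$$x^2\log^2x\;P(\|\varepsilon_0\|>x)\to0,\qquad x\to\infty.\tag{1.3}$$
Theorem 3.2 shows that (1.3) cannot be weakened.
2. We determine exactly for which innovations the Gaussian approximation holds (Theorem 3.3). For sample variances the coefficients are arbitrary. For the whole array we assume some polynomial decay.
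3. In Düker's model we obtain the limit for all memory parameters, under necessary and sufficient conditions (Theorem 4.1).

For partial sums of linear processes, finite variance is known not to guarantee tightness (Wu and Woodroofe, 2004; Merlevède and Peligrad, 2006). Dedecker, Merlevède and Peligrad (2011) give sufficient moment conditions, including a logarithmic one for a special class of coefficients. Our comparison of finite-dimensional distributions is the Lindeberg method for multilinear forms, as in Rotar' (1979) and Nourdin, Peccati and Reinert (2010). The main work is the proof of tightness and of its optimality.

Section 2 introduces the normalization and the Gaussian model. Section 3 states the general results, and Section 4 treats short- and long-range dependence. Section 5 contains the proofs.

## 2 Preliminaries

We use Euclidean and Frobenius norms, and $C,c$ denote positive constants. For a sequence $F(m)$ and a normalization $b=b(N)$, we write $F/b$ for the process $t\mapsto F(\lfloor Nt\rfloor)/b(N)$. Such processes are *C-tight* if their modulus of continuity $w_\delta$ satisfies $\lim_{\delta\to0}\limsup_NP(w_\delta>\epsilon)=0$ for all $\epsilon>0$.

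We write $F_N\approx\widetilde F_N$ if $\sup_f|Ef(F_N)-Ef(\widetilde F_N)|\to0$. The supremum is over all $f$ that are bounded by one and 1-Lipschitz for the uniform norm. The two sequences then have the same limits in law along every subsequence, and C-tightness passes from one to the other.

For an entry $e$, set
$$K_{ij}(m)=\sum_{n=1}^m\psi_{k,n-i}\psi_{l,n+\ell-j}',\qquad V_e(m)=\sum_{i,j}\|K_{ij}(m)\|^2=\sum_{n_1,n_2=1}^m\gamma_{kk}(n_1-n_2)\gamma_{ll}(n_1-n_2).$$
The normalization is
$$b_e(N)=\Big(N\max_{1\le m\le N}\frac{V_e(m)}m\Big)^{1/2}.$$
If $k=l$, then $V_e(m)/m$ is nondecreasing, so $b_e(N)^2=V_e(N)$.

**Proposition 2.1.** *For $m\le N\le N_1$,*
$$V_e(m)\le\frac mN\,b_e(N)^2,\qquad \Big(\frac{N_1}N\Big)^{1/2}\le\frac{b_e(N_1)}{b_e(N)}\le\frac{2N_1}N,\qquad c\sqrt N\le b_e(N)=o(N).$$

*Proof.* The upper bound on the ratio follows from the subadditivity of $V_e^{1/2}$. Since $\gamma_{kk}(r)\to0$, we have $V_e(m)=o(m^2)$, which gives $b_e(N)=o(N)$. The rest follows from the definition and $V_e(1)>0$. ∎

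We call $e$ *diffusive* if $b_e(N)^2/N$ is bounded. Otherwise this ratio tends to infinity, and $e$ is *superdiffusive*.

With $\xi_i=\varepsilon_i\varepsilon_i'-I_q$, decompose $T_e=O_e+D_e$, where
$$O_e(m)=\sum_{i\ne j}\varepsilon_i'K_{ij}(m)\varepsilon_j,\qquad D_e(m)=\sum_i\langle K_{ii}(m),\xi_i\rangle.$$
By orthogonality, $EO_e(m)^2\le2V_e(m)$. The matrices $A_j=\psi_{k,j}\psi_{l,j+\ell}'$ are absolutely summable. Put
$$A_e=\sum_jA_j,\qquad U_e=\sum_j|\varepsilon_0'A_j\varepsilon_0|,\qquad\eta_{e,i}=\langle A_e,\xi_i\rangle,\qquad H_e(m)=\sum_{i=1}^m\eta_{e,i},$$
and $\eta_e=\eta_{e,0}$. Note that $|\eta_e|\le U_e+C$ and $U_e\le C\|\varepsilon_0\|^2$.

Let $\mathcal F$ be a set of entries whose diffusive members satisfy $E\eta_e^2<\infty$. Let $(g_i,(\zeta_{e,i})_{e\in\mathcal F})$ be i.i.d. centered Gaussian vectors, independent of $(\varepsilon_i)$. They have the covariance of $(\varepsilon_0,(\eta_e)_{e\in\mathcal F})$, with $\eta_e$ replaced by zero for superdiffusive $e$. A superscript $g$ means that $\varepsilon$ is replaced by $g$. The *Gaussian model* is
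$$\widetilde T_e(m)=O_e^g(m)+\sum_{i=1}^m\zeta_{e,i}.$$

## 3 Gaussian approximation of the sample autocovariance process

Let $\Phi(x)=\min(x,x^2)$. We use the following condition, which always holds when $E\|\varepsilon_0\|^4<\infty$.

**(T$_e$)** If $e$ is diffusive, $EU_e^2<\infty$. If $e$ is superdiffusive, $N\,E\Phi(U_e/b_e(N))\to0$.

**Theorem 3.1.** *Let $X$ be any process (1.1) satisfying (1.3), and let $\mathcal F$ be a set of entries.*

*(i) Every $O_e/b_e$ is C-tight.*

*(ii) If (T$_e$) holds for the diffusive entries of $\mathcal F$, then*
$$\Big(\frac{T_e}{b_e}\Big)_{e\in\mathcal F}\approx\Big(\frac{\widetilde T_e+D_e\mathbf 1\{e\text{ superdiffusive}\}}{b_e}\Big)_{e\in\mathcal F}.\tag{3.1}$$

*(iii) If (T$_e$) holds for all $e\in\mathcal F$, then both of the following sequences are C-tight, and*
$$(T_e/b_e)_{e\in\mathcal F}\approx(\widetilde T_e/b_e)_{e\in\mathcal F}.\tag{3.2}$$

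The two terms on the right of (3.1) are independent, and $D_e$ is the partial sum of a linear process with summable coefficients. For superdiffusive entries, $\widetilde T_e$ may be replaced by $T_e^g$, whose law depends only on the autocovariances. Limit theorems for Gaussian series therefore transfer to any linear process with the same autocovariances that satisfies (1.3) and (T$_e$).

The next theorem shows that (1.3) is the exact threshold, even for two independent series.

**Theorem 3.2.** *Let $\varepsilon_0=(u,v)'$, where $v$ is standard normal and $u$ is an independent centered variable with unit variance. If (1.3) fails, there are diagonal square summable $\Psi_j$ such that $e=(1,2,0)$ satisfies $EU_e^2<\infty$, but $T_e/b_e$ is not C-tight.*

We call a diffusive entry *regular* if $T_e/b_e$ is C-tight. We call a superdiffusive entry *regular* if $T_e/b_e\approx O_e^g/b_e$. All entries in (3.2) are regular. The following result assumes no moments beyond the variance.

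**Theorem 3.3.** *(i) For any process (1.1), the entry $e=(k,k,0)$ is regular if and only if (T$_e$) holds. In that case (3.2) holds for $\mathcal F=\{(k,k,\ell):0\le\ell\le L\}$.*

*(ii) Suppose that, for some $\delta>0$,*
$$\sum_{|j|>J}\|\Psi_j\|^2=O(J^{-\delta}).\tag{3.3}$$
*Then all entries are regular if and only if the following three conditions hold. Every entry satisfies*
$$N\,P(U_e>\epsilon b_e(N))\to0\quad\text{for all }\epsilon>0;\tag{3.4}$$
*every diffusive entry satisfies $E\eta_e^2<\infty$; and every superdiffusive entry satisfies*
$$N\,E\min\Big(\frac{\eta_e^2}{b_e(N)^2},1\Big)\to0,\qquad\frac N{b_e(N)}E\big[\eta_e\mathbf 1\{|\eta_e|>b_e(N)\}\big]\to0.\tag{3.5}$$
*In that case (3.2) holds jointly for all entries.*

**Remark 3.4.** Two questions are not settled here. When $k\ne l$ and (3.3) fails, we only prove that (1.3) and (T$_e$) are sufficient for a given filter. Also, for $k\neq l$ it can happen that $V_e(N)=o(b_e(N)^2)$, and we do not study normalizations smaller than $b_e$.

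## 4 Convergence under short- and long-range dependence

We now assume the following, for some $0\le p_1\le p$.

* **(L)** For $k\le p_1$, we have $d_k\in(0,\frac12)$ and $|j|^{1-d_k}\psi_{k,j}\to\alpha_k^\pm$ as $j\to\pm\infty$, with $(\alpha_k^+,\alpha_k^-)\ne0$.
* **(S)** For $k>p_1$, we have $\|\psi_{k,j}\|=O(1/|j|)$, and we set $d_k=0$.

These assumptions are weaker than those of Düker (2020). Let $I_S$, $I_B$ and $I_L$ be the sets of entries for which $d_k+d_l$ is less than, equal to and greater than $\frac12$. On these sets define, respectively,
$$\beta_e(N)=N^{1/2},\qquad(N\log N)^{1/2},\qquad N^{d_k+d_l}.$$
For $k,l\le p_1$, put $\phi_k(x)=\alpha_k^\pm|x|^{d_k-1}$ for $\pm x>0$, and $R_{kl}=\int\phi_k(x)'\phi_l(x+1)\,dx$.

Let $W$ be a two-sided standard Brownian motion in $\mathbb R^q$. For $e\in I_L$, define the double Wiener–Itô integral
$$Z_e(t)=\int_{\mathbb R^2}'W(dx)'\Big(\int_0^t\phi_k(v-x)\phi_l(v-y)'\,dv\Big)W(dy).$$
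For two entries $e_1,e_2$, put
$$\chi_{e_1e_2}(r)=\gamma_{k_1k_2}(r)\gamma_{l_1l_2}(r+\ell_2-\ell_1)+\gamma_{k_1l_2}(r+\ell_2)\gamma_{l_1k_2}(r-\ell_1).$$
Let $(G_e)_{e\in I_S}$ be a Brownian motion, jointly Gaussian with $W$. It satisfies $EG_e(t)W(s)=\min(t,s_+)E[\eta_e\varepsilon_0]$ and
$$EG_{e_1}(1)G_{e_2}(1)=\sum_{r\in\mathbb Z}\chi_{e_1e_2}(r)+E\eta_{e_1}\eta_{e_2}-\operatorname{tr}\big(A_{e_1}(A_{e_2}+A_{e_2}')\big).\tag{4.1}$$
Let $(B_e)_{e\in I_B}$ be a Brownian motion independent of $(W,G)$, with
$$EB_{e_1}(1)B_{e_2}(1)=R_{k_1k_2}R_{l_1l_2}+R_{k_2k_1}R_{l_2l_1}+R_{k_1l_2}R_{l_1k_2}+R_{l_2k_1}R_{k_2l_1}.\tag{4.2}$$

**Theorem 4.1.** *Assume (L) and (S), and suppose that, as $x\to\infty$,*
$$\begin{aligned}
&x^2P(U_e>x)\to0\ \text{ and }\ E\eta_e^2<\infty,&&e\in I_S,\\
&x^2P(U_e>x)=o(\log x)\ \text{ and }\ E\min(\eta_e^2,x)=o(\log x),&&e\in I_B,\\
&x^{1/(d_k+d_l)}P(U_e>x)\to0,&&e\in I_L.
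\end{aligned}\tag{4.3}$$
*Then $(T_e/\beta_e)_e$ converges in law in $D[0,1]^{p^2(L+1)}$, with the uniform metric, to the process with coordinates $G_e$, $B_e$ and $Z_e$.*

*Conversely, suppose that $(T_e/\beta_e)_e$ converges to a continuous process whose coordinates in $I_B$ and $I_L$ have the laws of $B_e$ and $Z_e$. Then (4.3) holds.*

**Remark 4.2.** Four moments always imply (4.3). Let $d_*=\min_kd_k$, and suppose that $(\psi_{k,j})_j$ spans $\mathbb R^q$ for some $k$ with $d_k=d_*$. Then $U_{(k,k,0)}\asymp\|\varepsilon_0\|^2$, and (4.3) reduces to a single condition:

| Memory | Necessary and sufficient condition |
|---|---|
| $d_*<1/4$ | $E\Vert\varepsilon_0\Vert^4<\infty$ |
| $d_*=1/4$ | $E\min(\Vert\varepsilon_0\Vert^4,x)=o(\log x)$ |
| $d_*>1/4$ | $x^{1/d_*}P(\Vert\varepsilon_0\Vert>x)\to0$ |

**Remark 4.3.** The processes $G$ and $Z$ are linked only through the vectors $E[\eta_e\varepsilon_0]$. They are independent for symmetric innovations, so the dependence asserted in Düker (2020) requires nonzero third moments.

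## 5 Proofs

We drop the subscript $e$ when no confusion can arise. We use Lévy's inequality in the following form (Ledoux and Talagrand, 1991, Proposition 2.3). For a convergent series of independent symmetric vectors $x_i$ and a seminorm $\omega$,
$$P\big(\sup_i\omega(x_i)>x\big)\le2P\Big(\omega\Big(\sum_ix_i\Big)>x\Big).$$

### 5.1 Proof of Theorem 3.1

#### 5.1.1 Auxiliary results

The first lemma adapts an argument of Ibragimov and Linnik (1971, Theorem 18.6.5).

**Lemma 5.1.** *We have $\|K_{ij}(m)\|\le C$, and the sums $\sum_j\|K_{ij}(m)\|^2$ and $\sum_j\|K_{ji}(m)\|^2$ are at most $CV(m)^{1/2}$, uniformly in $i$.*

*Proof.* The first bound is the Cauchy–Schwarz inequality. Let $x_i=(K_{i,i+j}(m))_j\in\ell^2$. Since $K_{i,i+j}(m)=\sum_{n=1-i}^{m-i}\psi_{k,n}\psi_{l,n+\ell-j}'$, we have
$$\|x_i-x_{i+1}\|\le C(\|\psi_{k,m-i}\|+\|\psi_{k,-i}\|).$$
Also $\sum_i\|x_i\|^2=V(m)$. Hence
$$\|x_i\|^2\le\sum_{n\ge i}\|x_n-x_{n+1}\|\,(\|x_n\|+\|x_{n+1}\|)\le CV(m)^{1/2}.$$
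The other sum is treated in the same way. ∎

Let $\Pi$ be the orthogonal projection onto the span of the matrices $A_j+A_j'$. On this span, $\sum_j|\langle A_j,\cdot\rangle|$ is a norm, so $\|\Pi(\varepsilon_0\varepsilon_0')\|\asymp U$. Let $S$ be the two-sided walk with $S(0)=0$ and $S(m)-S(m-1)=\Pi\xi_m$. Then
$$D(m)=\sum_j\langle A_j,S(m-j)-S(-j)\rangle,\qquad H(m)=\sum_j\langle A_j,S(m)\rangle.\tag{5.1}$$

**Lemma 5.2.** *(i) With $\Lambda=NE\Phi(U/b)$, both $E\max_{m\le N}\|S(m)\|$ and $E\max_{m\le N}|D(m)|$ are at most $Cb(\Lambda^{1/2}+\Lambda)$.*

*(ii) If $EU^2<\infty$, then $E\max_{m\le N}|D(m)-H(m)|=o(\sqrt N)$.*

*Proof.* (i) Split each increment of $S$ according to whether its value of $U$ exceeds $b$, and center both parts. Use Doob's inequality for the bounded part and the $L^1$ norm for the other. The bound for $D$ follows from (5.1) and stationarity.

(ii) The quantity $N^{-1/2}E\max_{m\le N}\|S(m-j)-S(m)-S(-j)\|$ is bounded uniformly in $j$ and $N$. For fixed $j$ it tends to zero, because the maximum of $N$ i.i.d. square integrable variables has mean $o(\sqrt N)$. Apply dominated convergence in (5.1). ∎

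#### 5.1.2 Comparison of the finite-dimensional distributions

Put $T_e^0=O_e+H_e$ for diffusive entries and $T_e^0=O_e$ for superdiffusive ones. The next lemma does not use (1.3).

**Lemma 5.3.** *Suppose that $E\eta_e^2<\infty$ for the diffusive $e\in\mathcal F$. Let $Y_N$ and $\widetilde Y_N$ collect the values of $T_e^0/b_e$ and $\widetilde T_e/b_e$, $e\in\mathcal F$, at finitely many times. Let $\Delta_N$ collect the processes $D_e/b_e$ for the superdiffusive $e\in\mathcal F$. Then $(Y_N,\Delta_N)\approx(\widetilde Y_N,\Delta_N)$.*

*Proof.* Let $z_i$ consist of $\varepsilon_i$ and the $\eta_{e,i}$ with $e\in\mathcal F$ diffusive. A linear combination of the coordinates of $Y_N$ has the form
$$F_N(z)=\sum_ia_i'z_i+\sum_{i\ne j}z_i'a_{ij}z_j.$$
Set $\iota_i=\|a_i\|^2+\sum_j(\|a_{ij}\|^2+\|a_{ji}\|^2)$. Proposition 2.1 and Lemma 5.1 give $\sum_i\iota_i\le C$ and $\sup_i\iota_i\to0$. If $(z_i,z_i^*)$ are i.i.d. centered pairs with bounded variances, orthogonality gives
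$$\|F_N(z)-F_N(z^*)\|_{L^2}\le C\|z_0-z_0^*\|_{L^2}.\tag{5.2}$$

We first show that $Y_N\approx\widetilde Y_N$. Both sequences are bounded in $L^2$, so it suffices to compare characteristic functions. Apply (5.2) to a centered truncation $z^*$ of $z$, and to the Gaussian pair with the covariance of $(z,z^*)$. This reduces the problem to bounded $z_i$. By $L^2$ approximation, we may also assume that only finitely many coefficients are nonzero.

Now replace the $z_i$ by their Gaussian counterparts one at a time. At step $i$ the form equals $F^{(i)}+z_i'L_i$, where $(F^{(i)},L_i)$ is independent of $z_i$ and $E\|L_i\|^4\le C\iota_i^2$. The first two moments of $z_i$ are preserved, so by Taylor's formula the characteristic function changes by at most $C\iota_i^{3/2}$. The total change tends to zero.

Next, let $\tau_N\to\infty$ so slowly that $\tau_N^2\sqrt N=o(b_e)$ for all superdiffusive $e$. Consider the part of $D_e$ built from the centered matrices $\varepsilon_i\varepsilon_i'\mathbf 1\{\|\varepsilon_i\|\le\tau_N\}$. By the argument for Lemma 5.2(i), its maximum has mean $O(\tau_N^2\sqrt N)$. So, up to a uniformly negligible term, $\Delta_N$ is a function $\Delta_N^*$ of the variables $\varepsilon_i\mathbf 1\{\|\varepsilon_i\|>\tau_N\}$.

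Put $\varepsilon_i^*=\varepsilon_i$ if $\|\varepsilon_i\|\le\tau_N$. Otherwise, draw $\varepsilon_i^*$ independently from the law of $\varepsilon_0$ given $\|\varepsilon_0\|\le\tau_N$. The sequence $(\varepsilon_i^*)$ is then independent of $\Delta_N^*$. Let $z_i^*$ be the centered vector computed from $\varepsilon_i^*$, and let $Y_N^*$ be the corresponding vector of forms.

Since $\|z_0-z_0^*\|_{L^2}\to0$, (5.2) gives $Y_N-Y_N^*\to0$ in $L^2$. Thus $Y_N^*\approx\widetilde Y_N$. Both are independent of $\Delta_N^*$, and the lemma follows. ∎

#### 5.1.3 Tightness

**Lemma 5.4.** *Let the $u_i$ be i.i.d. and symmetric, with $Eu_i^2\le1$ and $P(|u_i|>x)\le\kappa^2/x^2$ for all $x>0$. For finitely many $y^\nu\in\ell^2$,*
$$E\max_\nu\Big|\sum_iy_i^\nu u_i\Big|\le C\Big(\sum_\nu\|y^\nu\|^4\Big)^{1/4}+C\kappa\Big(\sum_\nu\|y^\nu\|^2\Big)^{1/2}.$$

*Proof.* The tail bound gives
$$E|u_0|\mathbf 1\{|u_0|>x\}\le2\kappa^2/x,\qquad Eu_0^4\mathbf 1\{|u_0|\le x\}\le2\kappa^2x^2.$$
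Put $\lambda=\kappa(\sum_\nu\|y^\nu\|^2)^{1/2}$. The terms with $|y_i^\nu u_i|>\lambda$, summed in absolute value over $i$ and $\nu$, have mean at most $2\lambda$. For each $\nu$, the other terms are independent and symmetric, so their sum has fourth moment at most $3\|y^\nu\|^4+2\kappa^2\lambda^2\|y^\nu\|^2$. Summing over $\nu$ gives $3\sum_\nu\|y^\nu\|^4+2\lambda^4$, which proves the claim. ∎

For $1\le m\le N$, let
$$M_m=\max_{1\le\nu\le N/m}|O(\nu m)-O((\nu-1)m)|.$$
For a truncation level $\tau$, put
$$\mu=E\|\varepsilon_0\|^4\mathbf 1\{\|\varepsilon_0\|\le\tau\},\qquad\kappa^2=\sup_{x\ge\tau}x^2P(\|\varepsilon_0\|>x),\qquad s^2=E\|\varepsilon_0\|^2\mathbf 1\{\|\varepsilon_0\|>\tau\}.$$

**Lemma 5.5.** *With $\theta=m/N$ and $b=b(N)$,*
$$EM_m\le Cb\big(\theta^{1/4}+(\mu/b)^{1/2}+\kappa+s^2\big).$$

*Proof.* Expand in coordinates. It suffices to bound $E\max_\nu|\sum_{i\ne j}a_{ij}^\nu u_iv_j|$, where $u_i,v_i$ are two fixed coordinates of $\varepsilon_i$ and $a^\nu$ is a coordinate of a shift of $K(m)$. There are at most $1/\theta$ values of $\nu$. Each $a^\nu$ satisfies the bounds of Lemma 5.1, and $\sum_{i,j}(a_{ij}^\nu)^2\le V:=V(m)\le\theta b^2$.

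We use the usual decoupling argument (de la Peña and Giné, 1999, Chapter 3). The sum over $i\ne j$ is four times the average of the sums over $i\in\mathcal A$, $j\notin\mathcal A$, for a uniformly random set $\mathcal A$. For fixed $\mathcal A$ we may replace $(v_j)$ by an independent copy, and then restore all missing terms by Jensen's inequality. Symmetrizing both sequences costs a further factor of four. So it suffices to treat
$$Q^\nu(u,v)=\sum_{i,j}a_{ij}^\nu u_iv_j,$$
where the two sequences are independent and are multiplied by independent random signs.

Write $u_i=u_i^\le+u_i^>$, according to whether the underlying innovation has norm at most $\tau$, and split $v_j$ likewise. All four sequences are symmetric.

*Both factors large.* Second moments give $E\max_\nu|Q^\nu(u^>,v^>)|\le s^2(V/\theta)^{1/2}\le s^2b$.

*One factor large.* Put $y_i^\nu=\sum_ja_{ij}^\nu v_j^\le$. Then $E\|y^\nu\|^2\le V$, and Lemma 5.1 gives
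$$E\|y^\nu\|^4\le3V^2+\mu\sum_j\Big(\sum_i(a_{ij}^\nu)^2\Big)^2\le C(V^2+\mu V^{3/2}),$$
$$E\sum_i(y_i^\nu)^4\le3\sum_i\Big(\sum_j(a_{ij}^\nu)^2\Big)^2+\mu\sum_{i,j}(a_{ij}^\nu)^4\le C(V^{3/2}+\mu V).$$
Moreover,
$$\theta^{-1}(V^2+\mu V^{3/2}+\mu^2V)\le b^4(\theta^{1/2}+\mu/b)^2.\tag{5.3}$$
We have $P(|u_i^>|>x)\le\kappa^2/x^2$ for all $x>0$. Apply Lemma 5.4 conditionally on $v$, and then use Jensen's inequality and (5.3). This yields
$$E\max_\nu|Q^\nu(u^>,v^\le)|\le Cb\big(\theta^{1/4}+(\mu/b)^{1/2}+\kappa\big).$$
The same bound holds for $Q^\nu(u^\le,v^>)$.

*Both factors small.* Conditioning on $v$ gives
$$EQ^\nu(u^\le,v^\le)^4\le3E\|y^\nu\|^4+\mu E\sum_i(y_i^\nu)^4\le C(V^2+\mu V^{3/2}+\mu^2V).$$
Sum over $\nu$ and use (5.3). ∎

**Lemma 5.6.** *The sequence $O_e/b_e$ is C-tight if (1.3) holds. It is also C-tight if $k=l$ and (T$_{(k,k,0)}$) holds.*

*Proof.* An integer interval in $(0,N]$ of length at most $\delta N$ is a disjoint union of dyadic intervals of length at most $\delta N$, with at most two of each length. It therefore suffices to show that
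$$\limsup_N\;b^{-1}\sum_{m\le\delta N,\ m\text{ dyadic}}EM_m\le C\delta^{1/4}.\tag{5.4}$$

Under (1.3), take $\tau=N^{1/8}$. Then $\mu/b\le C\tau^2/b\le CN^{-1/4}$ and $\kappa=o(1/\log N)$. Integrating the tail gives $s^2=o(1/\log N)$. The sum in (5.4) has $O(\log N)$ terms, so Lemma 5.5 proves (5.4).

In the second case, project $\varepsilon_i$ onto the span of $(\psi_{k,j})_j$ and work in that subspace. This leaves $O_e$ unchanged and makes $\|\varepsilon_0\|^2\asymp U_{(k,k,0)}$. Hence $NE\Phi(\|\varepsilon_0\|^2/b)=O(1)$.

Take $\tau^2=b$ and put $\rho=N/b\to\infty$. Then $\mu/b\le C/\rho$ and $\kappa^2\le s^2\le C/\rho$. There are $O(\log\rho)$ dyadic levels with $\theta\ge\rho^{-3}$. By Lemma 5.5 they contribute at most $C\delta^{1/4}+C\rho^{-1/2}\log\rho$ to (5.4). On the remaining levels, $V(m)\le Cm^2$ gives
$$EM_m\le(2V(m)/\theta)^{1/2}\le Cb\rho\,\theta^{1/2}.$$
These levels contribute $O(\rho^{-1/2})$. ∎

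*Proof of Theorem 3.1.* Part (i) is Lemma 5.6. By that lemma and Donsker's theorem, $T_e^0/b_e$ and $\widetilde T_e/b_e$ are C-tight. They can thus be uniformly approximated, in probability, by step functions on a fixed fine grid. Hence Lemma 5.3 extends from finitely many times to the whole processes.

For diffusive entries, $T_e-T_e^0=D_e-H_e$ is uniformly $o_P(b_e)$ by Lemma 5.2(ii). This proves (ii). Part (iii) follows from Lemma 5.2(i). ∎

We record for later use that this argument gives (3.2) whenever the following hold, with all maxima over $m\le N$:

* every $O_e/b_e$ is C-tight;
* $E\eta_e^2<\infty$ and $\max|D_e-H_e|=o_P(b_e)$ for diffusive entries;
* $\max|D_e|=o_P(b_e)$ for superdiffusive entries.

### 5.2 Proof of Theorem 3.2

Put $x_N=\sqrt N/\log N$. Since (1.3) fails, there is $\delta_0>0$ such that $NP(|u|>x_N)\ge\delta_0$ for infinitely many $N$. We will choose $4\le N_0<N_1<\dots$ among these values.

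Set $J_\nu=\lfloor\sqrt{N_\nu}\rfloor$, $\lambda_0=1$ and $\lambda_\nu=2^\nu\lambda_{\nu-1}$. Define
$$h_n^\nu=n^{-1}\mathbf 1\{\sqrt{J_\nu}<|n|\le J_\nu\},\qquad f_n^\nu=(2J_\nu)^{-1/2}\mathbf 1\{1\le n\le2J_\nu\}.$$
The partial sums of $\sum_n n^{-1}\sin nx$ are uniformly bounded, so the Fourier transforms satisfy $\|\widehat h^\nu\|_\infty\le C$. Also $\|h^\nu\|_2\le CJ_\nu^{-1/4}$. Choose $N_\nu$ so large that $\lambda_\nu\|h^\nu\|_2\le2^{-\nu}N_{\nu-1}^{-1/2}$, and let
$$a=\sum_{\nu\ge1}\lambda_\nu h^\nu,\qquad f=\sum_{\nu\ge1}2^{-\nu}f^\nu,\qquad\Psi_j=\operatorname{diag}(a_j,f_j).$$
Both sequences are in $\ell^2$. Since $U_e$ is a multiple of $|uv|$, we have $EU_e^2<\infty$.

*An upper bound for $b_e$.* Let
$$[a,f]_m^2=\frac1m\sum_{i,j}\Big(\sum_{n=1}^ma_{n-i}f_{n-j}\Big)^2,$$
so that $[a,f]_m^2=V_e(m)/m$. The expression $[\cdot,\cdot]_m$ is symmetric and is a seminorm in each argument. Its square is $1/m$ times the trace of a product of two Toeplitz covariance matrices. Hence
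$$[a,f]_m\le\min\big(\|\widehat a\|_\infty,\sqrt m\|a\|_2\big)\|f\|_2.$$
For $m\le N_\nu$, we split $[a,f]_m$ into four parts.

* The blocks of $a$ with index below $\nu$ contribute at most $C\lambda_{\nu-1}$.
* The block $\lambda_\nu h^\nu$, paired with the blocks of $f$ with index at least $\nu$, contributes at most $C\lambda_\nu2^{-\nu}=C\lambda_{\nu-1}$.
* The same block, paired with the earlier blocks of $f$, contributes at most $\lambda_\nu\|h^\nu\|_2(2J_{\nu-1})^{1/2}\le1$.
* The later blocks of $a$ contribute at most $\sqrt{N_\nu}\sum_{\nu_1>\nu}\lambda_{\nu_1}\|h^{\nu_1}\|_2\le1$.

Thus $b_e(N_\nu)\le C\lambda_{\nu-1}\sqrt{N_\nu}$.

*A large increment.* Write $N=N_\nu$ and $J=J_\nu$. We have $T_e=\sum_iu_iy_i$, where $y_i(m)=\sum_{n=1}^ma_{n-i}X_{2,n}$. Consider the seminorm $\omega(y)=\max_{0\le m\le N-J}|y(m+J)-y(m)|$. For $1\le i\le N/2$,
$$\omega(y_i)\ge|Y_i|,\qquad Y_i=\sum_{n=1}^Ja_nX_{2,i+n}.$$
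The $Y_i$ are centered Gaussian with a common variance $\sigma^2$. Since $a_n\ge0$ for $n>0$, and $\gamma_{22}(r)\ge4^{-\nu}/2$ for $|r|\le J$,
$$\sigma\ge c\lambda_\nu2^{-\nu}\sum_{\sqrt J<n\le J}n^{-1}\ge c\lambda_{\nu-1}\log N.$$
Hence $x_N\sigma\ge cb_e(N)$.

We have $P(|Y_i|>\sigma/2)>0.6$. So, for large $\nu$, with probability at least $1/4$, at least $N/8$ indices $i\le N/2$ satisfy $|Y_i|>\sigma/2$. Let $(u_i^*)$ be an independent copy of $(u_i)$. For large $\nu$, $P(|u_i-u_i^*|>x_N/2)\ge\delta_0/(2N)$. It follows that
$$P\big(\sup_i|u_i-u_i^*|\,\omega(y_i)>cb_e(N)\big)\ge\tfrac14\big(1-e^{-\delta_0/16}\big).$$
By Lévy's inequality, applied conditionally on $X_2$, the variable $\omega(\sum_i(u_i-u_i^*)y_i)/b_e(N)$ does not tend to zero in probability. Neither, therefore, does $\omega(T_e)/b_e(N)$. Since $J/N\to0$, the sequence $T_e/b_e$ is not C-tight. ∎

### 5.3 Proof of Theorem 3.3

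#### 5.3.1 Auxiliary results

The first lemma is a form of the classical degenerate convergence criterion.

**Lemma 5.7.** *For each $N$, let $Z_i=Z_{N,i}$ be independent and centered, with $\sum_iE|Z_i|<\infty$.*

*(i) If $\sum_i(E|Z_i|)^2=O(1)$ and $\sum_iZ_i=O_P(1)$, then $\sum_iE\min(Z_i^2,1)=O(1)$.*

*(ii) Suppose that $\sum_i(E|Z_i|)^2\to0$. Then $\sum_iZ_i=o_P(1)$ if and only if $\sum_iE\min(Z_i^2,1)\to0$ and $\sum_iE[Z_i\mathbf 1\{|Z_i|>1\}]\to0$.*

*Proof.* Let $Z_i^s$ be the symmetrization of $Z_i$. We have
$$\sum_i(1-E\cos tZ_i^s)\le-\log\Big|E\exp\Big(\mathrm it\sum_iZ_i\Big)\Big|^2.$$
Uniformly on some interval $[0,t_0]$, the right side is bounded if the sums are $O_P(1)$, and tends to zero if they are $o_P(1)$. Integrating in $t$ gives the same conclusions for $\sum_iE\min((Z_i^s)^2,1)$. They pass to $Z_i$ by the weak symmetrization inequality, since a median of $Z_i$ is at most $2E|Z_i|$ in modulus.

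Finally, if $\sum_iE\min(Z_i^2,1)\to0$, then truncation at one and Chebyshev's inequality give $\sum_iZ_i=-\sum_iE[Z_i\mathbf 1\{|Z_i|>1\}]+o_P(1)$. ∎

**Lemma 5.8.** *If $e$ is regular and diffusive, then $D(N)=O_P(b)$. If $e$ is regular and superdiffusive, then $D(N)=o_P(b)$.*

*Proof.* The first claim follows from $EO(N)^2\le2b^2$. For the second, let $\varphi_N$ and $\vartheta_N$ be the characteristic functions of $O^g(N)/b$ and $D(N)/b$. Lemma 5.3 and regularity give $\varphi_N(t)(\vartheta_N(t)-1)\to0$. Since $|\varphi_N(t)|\ge1-t^2$, we get $\vartheta_N\to1$ near zero. ∎

**Lemma 5.9.** *Under (3.3) and (3.4), $\max_{m\le N}|D(m)-H(m)|=o_P(b)$.*

*Proof.* We may take $\delta<1$. Condition (3.3) gives $\sum_{|j|>J}\|A_j\|=O(J^{-\delta})$ and $\gamma_{kk}(r)=O(|r|^{-\delta/2})$. Hence $b(N)=O(N^{1-\delta/2})$. By (3.4), $P(U>b(n))\le C/n$ for all $n$. Split the range of $U$ at the values of $b$ along dyadic sequences. Proposition 2.1 then gives
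$$EU^2\mathbf 1\{U\le b\}\le C\frac{b^2}N\log N,\qquad EU\mathbf 1\{U>b\}\le C\sum_{h\ge0}\min\Big(\frac bN,2^{-h\delta/2}\Big)\le C\frac bN\log N.$$
So $\Lambda=O(\log N)$ in Lemma 5.2(i).

Put $J=\lfloor N^{1/20}\rfloor$. In the expression (5.1) for $D-H$, the terms with $|j|>J$ have a maximum with mean $O(J^{-\delta}b\log N)=o(b)$.

Let $U_i$ be the copy of $U$ computed from $\varepsilon_i$. The terms with $|j|\le J$ are bounded by a constant times the largest sum of $U_i+1$ over $J$ consecutive indices in $[-N,2N]$. Put $n=\lceil N^{4/5}\rceil$. The probability that such a window contains two values $U_i>b(n)$ is $O(NJ/n^2)\to0$. Outside this event, each window sum is at most
$$\max_{-N\le i\le2N}U_i+J(b(n)+1).$$
This is $o_P(b)$, by (3.4) and $b(n)\le CN^{-1/10}b(N)$. ∎

#### 5.3.2 Sample variances

Let $e=(k,k,0)$. The Cauchy–Schwarz inequality gives $U_{(k,k,\ell)}\le U_e$. Sufficiency therefore follows from Lemma 5.2, the second case of Lemma 5.6, and the observation at the end of Section 5.1.

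For necessity, put $Z_i=\langle K_{ii}(N),\xi_i\rangle/b$, so that $\sum_iZ_i=D(N)/b$. Now the $A_j$ are positive semidefinite. Thus $0\le K_{ii}(N)\le A_e$ and $\sum_i\operatorname{tr}K_{ii}(N)=N\gamma_{kk}(0)$. It follows that
$$\sum_i(E|Z_i|)^2\le CN/b^2,\qquad Z_i\ge-\gamma_{kk}(0)/b.$$

All $A_j$ are supported on the range of $A_e$, on which $A_e$ is positive definite. Hence $K_{ii}(N)\ge A_e/2$ for $N/4\le i\le3N/4$ and large $N$. For these $i$,
$$U_i/b\le2|Z_i|+2\gamma_{kk}(0)/b.\tag{5.5}$$

If $e$ is diffusive, Lemmas 5.8 and 5.7(i), together with (5.5), give $E\min(U^2,b^2)=O(1)$. Thus $EU^2<\infty$.

If $e$ is superdiffusive, we use Lemmas 5.8 and 5.7(ii). Since $Z_i>-1$ for large $N$, they give $\sum_iE\Phi(|Z_i|)\to0$. Now (5.5), the inequality $\Phi(x+y)\le4(\Phi(x)+\Phi(y))$ and $N/b^2\to0$ yield (T$_e$). This proves part (i).

#### 5.3.3 The whole array

Assume (3.3), with $\delta<1$. Both sides of the claimed equivalence imply (3.4) for the entries $(k,k,0)$; if these entries are regular, this follows from part (i). We have $b_e(N)=O(N^{1-\delta/2})$ and $\|\varepsilon_0\|^2\le C\sum_kU_{(k,k,0)}$. So $\varepsilon_0$ has a moment of order greater than two. In particular (1.3) holds, and all $O_e/b_e$ are C-tight.

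Suppose that the stated conditions hold. By Lemma 5.9, each $D_e$ may be replaced by $H_e$. For superdiffusive entries, (3.5), truncation at $b_e$ and Kolmogorov's inequality give $\max_{m\le N}|H_e(m)|=o_P(b_e)$. The observation at the end of Section 5.1 now gives (3.2), and hence regularity.

Conversely, suppose that all entries are regular. Then $T_e/b_e$ is C-tight, and so is $D_e/b_e$. In particular,
$$\max_{1\le n\le N}\Big|\sum_i\langle A_{n-i},\xi_i\rangle\Big|=o_P(b).$$
The same holds with $\xi_i$ replaced by its symmetrization $\xi_i^s$. By Lévy's inequality, $\max_{1\le n\le N}|\langle A_j,\xi_{n-j}^s\rangle|=o_P(b)$ for each fixed $j$. Since $b\to\infty$, this implies
$$NP(|\varepsilon_0'A_j\varepsilon_0|>\epsilon b)\to0\quad\text{for all }\epsilon>0.$$
Finitely many of the matrices $A_j+A_j'$ span the range of $\Pi$, so (3.4) follows.

By Lemmas 5.8 and 5.9, $H(N)$ is $O_P(b)$ for diffusive entries and $o_P(b)$ for superdiffusive ones. Lemma 5.7, applied to $\eta_{e,i}/b$ for $1\le i\le N$, gives $E\eta_e^2<\infty$ and (3.5), respectively. ∎

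### 5.4 Proof of Theorem 4.1

#### 5.4.1 Normalization and conditions

Put $\delta_k=d_k$ for $k\le p_1$. For $k>p_1$, take $\delta_k>0$ so small that $\delta_k+\delta_l<1/2$ on $I_S$. Then $\|\psi_{k,j}\|\le C(1+|j|)^{\delta_k-1}$, so (3.3) holds. Comparison with integrals and dominated convergence give
$$|\gamma_{kl}(r)|\le C(1+|r|)^{\delta_k+\delta_l-1},\qquad\lim_{r\to\infty}r^{1-d_k-d_l}\gamma_{kl}(r)=R_{kl}\quad(k,l\le p_1);\tag{5.6}$$
see also Kechagias and Pipiras (2015, Proposition 3.1). With $\mathrm B$ the beta function,
$$R_{kk}=\mathrm B(d_k,d_k)\Big(\frac{\|\alpha_k^+\|^2+\|\alpha_k^-\|^2}{2\cos\pi d_k}+(\alpha_k^+)'\alpha_k^-\Big)>0.$$
Hence $b_e\asymp\beta_e$, and the diffusive entries are exactly those in $I_S$.

Condition (3.4) is now equivalent to the tail bounds in (4.3). On $I_L$, these bounds imply (3.5) by integration, since $1<1/(d_k+d_l)<2$. On $I_B$, they imply the second part of (3.5), while the first part is equivalent to $E\min(\eta_e^2,x)=o(\log x)$.

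By Theorem 3.3(ii), it remains to identify the limit of $\widetilde T_e/\beta_e$. On $I_B\cup I_L$ this limit does not involve the law of $\varepsilon_0$. So the hypothesis of the converse implies that all entries are regular, and the converse follows as well.

#### 5.4.2 Convergence of the finite-dimensional distributions

Realize $g_i=\sqrt N\,(W(i/N)-W((i-1)/N))$. By Lemma 5.2, $D_e^g/\beta_e$ is negligible on $I_B\cup I_L$.

*Entries in $I_L$.* The variable $T_e^g(\lfloor Nt\rfloor)/\beta_e$ is the double integral of the kernel
$$\int_0^{\lfloor Nt\rfloor/N}N^{2-d_k-d_l}\,\psi_{k,\lceil Nv\rceil-\lceil Nx\rceil}\,\psi_{l,\lceil Nv\rceil+\ell-\lceil Ny\rceil}'\,dv.$$
For $v\notin\{x,y\}$, the integrand converges to $\phi_k(v-x)\phi_l(v-y)'$. It is bounded by $C|v-x|^{d_k-1}|v-y|^{d_l-1}$. The integral of this bound over $v\in[0,1]$ has squared $L^2(\mathbb R^2)$ norm
$$C\int_0^1\!\!\int_0^1|v_1-v_2|^{2d_k+2d_l-2}\,dv_1dv_2<\infty.$$
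Dominated convergence, applied twice, shows that the kernels converge in $L^2(\mathbb R^2)$. Hence $T_e^g(\lfloor Nt\rfloor)/\beta_e\to Z_e(t)$ in $L^2$.

*Entries in $I_S\cup I_B$.* For Gaussian innovations,
$$\operatorname{Cov}\big(T_{e_1}^g(m_1),T_{e_2}^g(m_2)\big)=\sum_{n_1\le m_1}\sum_{n_2\le m_2}\chi_{e_1e_2}(n_2-n_1).$$
Take $m_1=\lfloor Nt\rfloor$ and $m_2=\lfloor Ns\rfloor$. If at least one entry is in $I_S$, then $\chi_{e_1e_2}$ is summable by (5.6), and the covariance is $N\min(t,s)\sum_r\chi_{e_1e_2}(r)+o(N)$. If both are in $I_B$, then $|r|\chi_{e_1e_2}(r)$ has limits as $r\to\pm\infty$, and their sum is the right side of (4.2). The covariance, divided by $N\log N$, then tends to $\min(t,s)$ times that sum.

The parts $O^g$ and $D^g$ are uncorrelated. Since the $A_j$ are summable,
$$N^{-1}\operatorname{Cov}\big(D_{e_1}^g(m_1),D_{e_2}^g(m_2)\big)\to\min(t,s)\operatorname{tr}\big(A_{e_1}(A_{e_2}+A_{e_2}')\big).$$
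Subtracting this term and adding the contribution of $\zeta$ gives (4.1) and (4.2). The normalized covariances between $I_S$ and $I_B$ tend to zero.

To prove asymptotic normality, view $K(m)$ as an operator on $\ell^2(\mathbb Z;\mathbb R^q)$. It is a product of two operators whose Gram matrices are the covariance matrices of $(X_{k,n})_{n\le m}$ and $(X_{l,n})_{n\le m}$. Thus, for $m\le N$,
$$\|K(m)\|_{op}^2\le\sum_{|r|<N}|\gamma_{kk}(r)|\sum_{|r|<N}|\gamma_{ll}(r)|\le CN^{2\delta_k+2\delta_l}=o(\beta_e^2).$$
Removing the diagonal blocks changes the operator norm by $O(1)$. The fourth cumulant of a Gaussian quadratic form is at most $48$ times the product of the squared operator and Hilbert–Schmidt norms of its kernel. So the fourth cumulant of $O_e^g(m)/\beta_e$ tends to zero.

We apply the theorem of Peccati and Tudor (2005); see also Nourdin and Peccati (2012, Theorems 5.2.7 and 6.2.3). It states that vectors of multiple Wiener integrals of fixed orders have a Gaussian limit if their covariances converge and their fourth cumulants tend to zero. Hence the $O_e^g/\beta_e$ converge jointly with the normalized sums of $\zeta$ and any finite set of increments of $W$. The limit of the $O_e^g/\beta_e$ is independent of the limits of these linear terms, since different chaoses are uncorrelated. This produces $(G,B,W)$ with the stated law.

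Each $Z_e(t)$ is a limit in probability of continuous functions of finitely many increments of $W$. The convergence therefore holds jointly with the entries in $I_L$.

#### 5.4.3 Tightness

The processes $\widetilde T_e/\beta_e$ are C-tight by Lemma 5.6 and Donsker's theorem. This completes the proof. ∎
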